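\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\N}{N}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\tleg}[2]{\big(\frac{#1}{#2}\big)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
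\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On congruent primes, fundamental units and class numbers modulo $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\equiv1\pmod 8$ be a prime and let $E_p$ be its congruent number curve. Bruin and Hemenway determined when the $2$-torsion in the Tate-Shafarevich group of $E_p$ is divisible by $4$. We determine when it is divisible by $8$: the answer is a congruence modulo $32$ for the fundamental unit of $\QQ(\sqrt p)$. For each fixed higher power of $2$ we give a test that runs in probabilistic polynomial time.

Where both are in question, our criterion differs by a quartic symbol from the condition that $32$ divides the class number of $\QQ(\sqrt{-p})$. We prove that this symbol is equidistributed, so at least one of the two conditions holds on a set of primes of positive upper density. We also show unconditionally that at least three quarters of the primes $p\equiv 1\pmod 8$ are not congruent numbers.
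\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $E_p$ be the elliptic curve $y^2=x^3-p^2x$ and let $h(d)$ be the class number of the quadratic field of discriminant $d$. We study two questions from \cite{BH}.
\begin{enumerate}
\item For which $p$ does $2^e$ divide $h(-4p)$?
\item For which $p$ does $\Sha(E_p)$ have an element of order $2^e$?
\end{enumerate}
As in \cite{BH}, we express them through the sets of primes
\[
\begin{aligned}
V(e)&=\{p\equiv1\ (\mathrm{mod}\ 4): 2^e\mid h(-4p)\},\\
W(e)&=\{p\equiv1\ (\mathrm{mod}\ 8): \Sha(E_p)[2]\subset 2^{e-1}\Sha(E_p)\}.
\end{aligned}
\]
If $p\in W(e)\setminus W(e+1)$, then $\Sha(E_p)[2^\infty]\simeq(\ZZ/2^e)^2$ and $p$ is not a congruent number.

Classically, $V(3)=W(2)$ is the set of primes that split completely in $\QQ(\sqrt{1+i})$. Bruin and Hemenway described $V(4)$ and $W(3)$ by quadratic symbols over that field. Put $\lambda_p=(-1)^{h(-4p)/8}$ for $p\in V(3)$. Their two theorems show that
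\begin{equation}\label{E:W3}
W(3)=\{p\in V(3):\lambda_p=(-1)^{(p-1)/8}\},
\end{equation}
and they deduced that $V(4)\cup W(3)$ is infinite. Later, Milovic \cite{Mi1} proved that $V(4)$ is infinite and Koymans \cite{Ko} that it has density $1/16$. Koymans and Milovic \cite{KM1} treated both $V(4)$ and $W(3)$, assuming a conjecture on short character sums. Qin \cite{Qin} has related congruent primes to tame kernels, and \cite{ETT} surveys the older criteria. We know of no earlier description of $W(4)$.

Every prime $p\equiv1\pmod8$ has a unique representation
\[p=C^2+8D^2,\qquad C,D>0,\]
and $p\in V(3)$ precisely when $D$ is even.

\begin{theoremA}
Let $p\equiv1\pmod 8$ be a prime, and let $x,y,z$ be any integers with
\[x^2+z^8=py^2,\qquad \gcd(2x,z)=1.\]
The following are equivalent.
\begin{enumerate}[(i)]
\item $p\in W(4)$.
\item $x\equiv 2(pz^2-1)+8D\pmod{32}$.
\item $h(-4p)-2h(-8p)\equiv 2(p-1)+8D\pmod{32}$.
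\end{enumerate}
\end{theoremA}

The fundamental unit $T+U\sqrt p$ of $\QQ(\sqrt p)$ has norm $-1$, so it provides a solution with $z=1$. Thus
\[W(4)=\{p\equiv1\ (\mathrm{mod}\ 8): T\equiv2(p-1)+8D\ (\mathrm{mod}\ 32)\}.\]
One level lower, \eqref{E:W3} and a congruence of Williams \cite{Wi} show that $p\in W(3)$ exactly when $16\mid T$; see also \cite{St}.

We next compare $W(4)$ with $V(5)$. By \eqref{E:W3}, all primes in $V(4)\cap W(3)$ are $1$ modulo $16$. A prime $p\in V(3)$ with $p\equiv1\pmod{16}$ can be written as $u^2-2v^2$ with $u>0$ and $u\equiv 1\pmod 8$, and the sign
\[\kappa_p=(-1)^{D/2}\leg{u}{p}_4\]
depends only on $p$ (see Section~\ref{S:prelim}).

\begin{theoremB}
A prime $p\in V(4)\cap W(3)$ lies in exactly one of $V(5)$ and $W(4)$ if and only if $\kappa_p=-1$.
\end{theoremB}

The corresponding sign in \eqref{E:W3} is a Dirichlet character. The distribution of $\kappa_p$ takes more work.

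\begin{theoremC}
There is a $\delta>0$ such that, for $r\in\{1,9\}$, the sums
\[
\sum_{\substack{p\le X,\ p\in V(3)\\ p\equiv r\ (16)}}\lambda_p,\qquad
\sum_{\substack{p\le X,\ p\in V(3)\\ p\equiv 1\ (16)}}\kappa_p,\qquad
\sum_{\substack{p\le X,\ p\in V(3)\\ p\equiv 1\ (16)}}\lambda_p\kappa_p
\]
are all $O(X^{1-\delta})$.
\end{theoremC}

For the sum of $\lambda_p$ over $V(3)$, the bound in \cite{Ko} is $O(X\exp(-(\log X)^{0.1}))$.

Membership of $V(e)$ can be decided quickly for every $e$ by Gauss's method of extracting square roots in class groups; see \cite{BS}. Our last result answers the second question at every level in the same sense.

\begin{theoremD}
For each fixed $e$ there is a probabilistic algorithm that decides, always correctly and in expected time polynomial in $\log p$, whether a given prime $p$ lies in $W(e)$.
\end{theoremD}

\begin{remark}
The prime $p=10657$ equals $64^2+3^8$ and $17^2+8\cdot36^2$. Condition (ii) of Theorem~A fails, so $p\notin W(4)$ and $p$ is not congruent. Accordingly, the coefficient $a_p$ of Section~\ref{S:modular} is $-16$. This prime lies in $W(3)$, so the criterion of \cite{BH} leaves it undecided.
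\end{remark}

\section{Implications}

All densities are natural densities in the set of primes.

\begin{corollary}
The set $W(3)$ has density $1/16$, and so has the set of $p$ with $\Sha(E_p)[2^\infty]\simeq(\ZZ/4)^2$. Among the primes $p\equiv1\pmod 8$, those that are not congruent have relative lower density at least $3/4$.
\end{corollary}
\begin{proof}
By Chebotarev's theorem, $V(3)$ meets each of the classes $1$ and $9$ modulo $16$ in a set of density $1/16$. By \eqref{E:W3} and Theorem~C, half of each lies in $W(3)$. The second set is $W(2)\setminus W(3)$, since $\Sha(E_p)[2]=0$ for $p\not\equiv 1\pmod 8$ (see \cite{BH}).
\end{proof}

This removes the hypothesis from the result on $\Sha(E_p)$ in \cite{KM1}.

\begin{corollary}\label{C:half}
The primes in $V(4)\cap W(3)$ that lie in exactly one of $V(5)$ and $W(4)$ have density $1/64$. So have those that lie in both or in neither.
\end{corollary}
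\begin{proof}
By Theorem~B we have to sum $\frac14(1+\lambda_p)(1\mp\kappa_p)$ over the $p\in V(3)$ with $p\equiv1\pmod{16}$. Apply Theorem~C.
\end{proof}

\begin{corollary}\label{C:dichotomy}
In at least one of the following pairs, both sets have upper density at least $1/128$.
\begin{itemize}
\item[(a)] The set $V(5)$, and the set of $p\equiv1\pmod 4$ with $h(-4p)\equiv16\pmod{32}$.
\item[(b)] The set $W(4)$, and the set of $p$ with $\Sha(E_p)[2^\infty]\simeq(\ZZ/8)^2$.
\end{itemize}
\end{corollary}
\begin{proof}
The union of any set from (a) with any set from (b) contains one of the two sets in Corollary~\ref{C:half}. Hence their upper densities add up to at least $1/64$.
\end{proof}

\section{Some modular results}\label{S:modular}

Tunnell's form of weight $\frac32$ is
\[\sum_n a_nq^n=\sum_{x,y,z\in\ZZ}(-1)^y q^{(4x+1)^2+8y^2+2z^2}.\]
We use three known results about an odd prime $p$.
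\begin{enumerate}[(i)]
\item We have $L(E_p,1)=0$ if and only if $a_p=0$. If $a_p\ne0$, the Birch--Swinnerton-Dyer formula for $E_p$ reads $\#\Sha(E_p)=a_p^2/4$ (Tunnell \cite{Tu}).
\item If $E/\QQ$ has complex multiplication by a maximal order and $L(E,1)\neq0$, then $E(\QQ)$ and $\Sha(E)$ are finite and that formula holds, including its $2$-part (Burungale--Flach \cite[Corollary~2]{BF}).
\item If $E/\QQ$ has complex multiplication and $\Sel_{2^\infty}(E)$ is finite, then $L(E,1)\ne0$ (Burungale--Tian \cite[Theorem~1.1]{BT}).
\end{enumerate}

\begin{lemma}\label{L:ap}
A prime $p\equiv1\pmod8$ lies in $W(e)$ if and only if $2^{e+1}\mid a_p$.
\end{lemma}
\begin{proof}
A $2$-descent shows that the rank of $E_p$ and $\dim\Sha(E_p)[2]$ add up to $2$. The Cassels-Tate pairing then leaves two possibilities. Either the rank is $0$ and $\Sha(E_p)[2^\infty]\simeq(\ZZ/2^k)^2$ with $k\ge 1$, or $\Sel_{2^\infty}(E_p)$ has corank $2$ and $\Sha(E_p)[2^\infty]$ is divisible. In the first case $p\in W(e)$ means $e\le k$, and (i)--(iii) give $\ord_2a_p=k+1$. In the second, $p$ lies in every $W(e)$, and (i), (ii) give $a_p=0$.
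\end{proof}

\section{Preliminaries}\label{S:prelim}

From here on $p\equiv1\pmod8$. We abbreviate $h=h(-4p)$ and $h'=h(-8p)$, and write $\chi_d$ for the quadratic character of discriminant $d$.

\begin{proposition}[Hasse, Leonard--Williams \cite{LW}; see also \cite{Ko,KM2}]\label{P:LW}
Let $p=u^2-2v^2$ with $u>0$. Put $g=u+v$, so that $p=2g^2-(u+2v)^2$.
\begin{enumerate}[(i)]
\item We have $8\mid h$ if and only if $g\equiv1\pmod4$, and then $(-1)^{h/8}=\tleg{g}{p}_4\tleg{2(u+2v)}{g}$.
\item If $u\equiv1\pmod8$, then $8\mid h'$ and $(-1)^{h'/8}=\tleg{u}{p}_4$.
\end{enumerate}
\end{proposition}

Here $v$ is even, so multiplying $u+v\sqrt2$ by $(1+\sqrt2)^2$ changes the class of $u$ modulo $4$. Suppose that $u\equiv1\pmod4$, $p\in V(3)$ and $p\equiv1\pmod{16}$. Then $4\mid v$ by (i), and therefore $u\equiv 1\pmod 8$. So $\kappa_p$ is defined, and (ii) gives
\begin{equation}\label{E:kappa}
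\kappa_p=(-1)^{D/2+h'/8}.
\end{equation}

We write $L_2(s)$ for the $2$-adic $L$-function of $\chi_p$ and recall its properties from \cite[Chapters 5, 7 and 12]{Wa}. The twisted Bernoulli distribution
\[\mu(b+2^n\ZZ_2)=-\frac1p\sum_{j=0}^{p-1}j\,\chi_p(b+2^nj)\qquad(0<b<2^n,\ b\text{ odd})\]
is an odd $\ZZ_2$-valued measure on $\ZZ_2^\times$, and
\[L_2(s)=2\int_{1+4\ZZ_2}x^{-s}\,d\mu,\qquad h'=2\int_{1+4\ZZ_2}\chi_8(x)\,d\mu.\]
If $\eta$ is the fundamental unit of $\QQ(\sqrt p)\subset\QQ_2$ and $\log$ is the $2$-adic logarithm, then
\begin{equation}\label{E:values}
L_2(-1)=12\,\zeta_{\QQ(\sqrt p)}(-1),\qquad L_2(0)=h,\qquad L_2(1)=\frac{h(p)\log\eta}{\sqrt p}.
\end{equation}
The next congruence is of a type studied by Gras \cite{Gr}.

\begin{lemma}\label{L:measure}
We have $L_2(1)\equiv2h-L_2(-1)\equiv 2h'-h\pmod{32}$.
\end{lemma}
\begin{proof}
The first congruence holds because $16$ divides $x^{-1}-2+x$ on $1+4\ZZ_2$. For $x\equiv1,5,9,13\pmod{16}$, the function $x-3+2\chi_8(x)$ is $0,0,8,8$ modulo $16$. Hence
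\[L_2(-1)-3h+2h'\equiv16\big(\mu(9+16\ZZ_2)+\mu(13+16\ZZ_2)\big)\pmod{32}.\]
Modulo $2$ we have $\mu(b+16\ZZ_2)\equiv j_b$, where $0\le j_b<p$ and $p\mid b+16j_b$. Now $9+16j_9=kp$ with $k\in\{1,9\}$, and $13+16j_{13}=(k+4)p$. So $j_{13}-j_9=(p-1)/4$ is even.
\end{proof}

\section{Congruent numbers: the fourth step}

\begin{proposition}\label{P:congruence}
If $D$ is odd, then $a_p\equiv L_2(1)\equiv4\pmod 8$. If $D$ is even, then
\[a_p+L_2(1)\equiv2(p-1)+8D\pmod{32}.\]
\end{proposition}

\begin{proof}
Put $\varphi(t)=\sum_{n\in\ZZ}t^{n^2}$ and
\[\psi(t)=\sum_{n\ge0}t^{n(n+1)/2}=\prod_{n\ge1}\frac{1-t^{2n}}{1-t^{2n-1}}.\]
Besides the two- and four-square theorems, we use Jacobi's identities
\begin{equation}\label{E:jacobi}
\varphi(t)\varphi(-t)=\varphi(-t^2)^2,\qquad
\psi(t)\varphi(-t)^2=\sum_{n\ge0}(-1)^n(2n+1)t^{n(n+1)/2}.
\end{equation}
Let $\mathcal M$ be the set of integers $(p-x^2)/8$ with $x$ odd and $0<x<\sqrt p$. For a power series $f=\sum f_mt^m$ put $\langle f\rangle=\sum_{m\in\mathcal M}f_m$. This is the coefficient of $t^{(p-1)/8}$ in $\psi f$. As $p$ is not a square, $(p-1)/8$ is not a triangular number.

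For $j\geq 0$ put
\[R_j=\sum_{\substack{m\in\mathcal M\\ \ord_2m=j}}\ \sum_{\substack{d\mid m\\ d\text{ odd}}}\chi_{-4}(d),\qquad
S_j=\sum_{\substack{m\in\mathcal M\\ \ord_2m=j}}\ \sum_{\substack{d\mid m\\ d\text{ odd}}}d,\qquad N_j=\frac{S_j-R_j}4\in\ZZ.\]
The inner sums are odd exactly when the odd part of $m$ is a square. Thus $R_0$ is odd if and only if $D$ is odd, and $R_2$ is odd if and only if $D\equiv2\pmod4$.

By Gauss, $p$ has $12h$ representations as a sum of three squares, so $2h=\langle\varphi(t)^2\rangle$. The definition of $a_p$ gives $a_p=\langle\varphi(t)\varphi(-t)\rangle$, and \eqref{E:jacobi} gives $\langle\varphi(-t)^2\rangle=0$. Therefore
\begin{equation}\label{E:R}
h=2\sum_{j\ge0}R_j,\qquad a_p=-4R_1+4\sum_{j\ge2}R_j,\qquad R_0=\sum_{j\ge1}R_j.
\end{equation}
Next, $\langle t\psi'/\psi\rangle=0$, and the coefficient of $t^m$ in $t\psi'/\psi$ is $\sum_{d\mid m}(-1)^{d-1}d$. Siegel's formula (see \cite{Za}) states that $60\,\zeta_{\QQ(\sqrt p)}(-1)=2\sum_{m\in\mathcal M}\sum_{d\mid 2m}d$. These two facts say that
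\[\sum_j(3-2^{j+1})S_j=0,\qquad 5L_2(-1)=2\sum_j(2^{j+2}-1)S_j.\]
Taking linear combinations, we find
\begin{equation}\label{E:S}
L_2(-1)=2\sum_{j\ge0}S_j=4\sum_{j\ge1}(2^j-1)S_j\equiv4S_1-4\sum_{j\ge2}S_j+16S_2\pmod{32}.
\end{equation}
From \eqref{E:R} and \eqref{E:S} we obtain
\[a_p+L_2(-1)\equiv16\Big(R_2+\sum_{j\ge1}N_j\Big)\pmod{32},\qquad L_2(-1)-h=8\sum_{j\ge0}N_j.\]
Subtract twice the second relation from the first and use Lemma~\ref{L:measure}. The result is
\begin{equation}\label{E:almost}
a_p+L_2(1)\equiv16(N_0+R_2)\pmod{32}.
\end{equation}
Since $a_p=4R_0-8R_1$, this settles the case of odd $D$.

Let $D$ be even. Then $16R_2\equiv8D\pmod{32}$, and it remains to prove $N_0\equiv(p-1)/8\pmod2$. Write $\varphi_k=\varphi(t^k)$ and $\Delta=\sum_{n\ge0}t^{(2n+1)^2}$, so that $\varphi(\pm t)=\varphi_4\pm2\Delta$ and $\varphi(t)^2+\varphi(-t)^2=2\varphi_2^2$. The odd parts of $\varphi(t)^2$ and $\varphi(t)^4$ are $4\Delta\varphi_4$ and $8\Delta\varphi_4\varphi_2^2$. Hence $R_0=\langle\Delta\varphi_4\rangle$ and $S_0=\langle\Delta\varphi_4\varphi_2^2\rangle$. Both $(\varphi_2^2-1)/4$ and $(\varphi_2\varphi_4-1)/2$ are congruent to $\sum_{n\ge1}(t^{2n^2}+t^{4n^2})$ modulo $2$. As $\langle\Delta\rangle=0$, it follows that
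\begin{equation}\label{E:N0}
\langle\Delta\varphi_2\varphi_4\rangle\equiv2N_0\pmod4.
\end{equation}
Let $r_3(n)$ count representations of $n$ by three squares. Taking even parts of $\varphi(t^{1/2})^2$ and $\varphi(t^{1/2})^3$ gives
\[\sum_mr_3(2m)t^m=\varphi_2\big(3\varphi(t)^2-2\varphi_2^2\big)=\varphi_2\varphi(-t)^2+16\Delta\varphi_2\varphi_4.\]
Apply $\langle\cdot\rangle$. The left side becomes $p+1$, because $p$ has $8(p+1)$ representations by four squares. Write $p=(1+4A)^2+16B^2$. Then \eqref{E:jacobi} gives $\langle\varphi_2\varphi(-t)^2\rangle=2(1+4A)$, and so $\langle\Delta\varphi_2\varphi_4\rangle=A^2+B^2$. Now \eqref{E:N0} forces $N_0\equiv A\equiv B\pmod 2$, and $A\equiv(p-1)/8\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Reducing $x^2+z^8=py^2$ modulo $8$ shows that $y$ is odd and $4\mid x$. The element $\alpha=x+y\sqrt p$ has norm $-z^8$ and is coprime to its conjugate. Since $h(p)$ is odd, $\alpha=\pm\eta^j\beta^8$ for an integer $\beta$ of $\QQ(\sqrt p)$ of odd norm. The sign of the norm makes $j$ odd. The logarithm maps $\ZZ_2^\times$ into $4\ZZ_2$, so with $t=x/(y\sqrt p)$ we have
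\[j\log\eta\equiv\log\alpha=2\log(z^2)+\frac12\log\frac{1+t}{1-t}\equiv2(z^2-1)+t\pmod{32}.\]
By \eqref{E:values}, the integer $x-2(z^2-1)$ is therefore an odd multiple of $L_2(1)$ modulo $32$. So is $h-2h'$, by Lemma~\ref{L:measure}.

If $D$ is odd, then (i), (ii) and (iii) all fail by Lemma~\ref{L:ap} and Proposition~\ref{P:congruence}. If $D$ is even, those results show that (i) is equivalent to $L_2(1)\equiv2(p-1)+8D\pmod{32}$. The right side is divisible by $16$, so we may replace $L_2(1)$ by any odd multiple of it. This gives (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~B]
Here $16\mid h$, $16\mid p-1$ and $8\mid h'$. So condition (iii) of Theorem~A reads $h/16\equiv h'/8+D/2\pmod2$, while $p\in V(5)$ means that $h/16$ is even. Compare with \eqref{E:kappa}.
\end{proof}

\section{Sums of spin symbols}\label{S:spin}

We prove Theorem~C by Vinogradov's method in the form of \cite{FIMR}. The symbols below, and the computations behind Lemma~\ref{L:mult} and \eqref{E:line}, come from \cite{FI,Mi2,KM2,Ko}. The sum of $\lambda_p\kappa_p$ presents a further difficulty: it leads to character sums of modulus $q$ and length $q^{1/4}$, just outside the range of Burgess. We use a variance argument to restrict to moduli that factor well.

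Let $\zeta=e^{\pi i/4}$ and let $\calO=\ZZ[\zeta]$, a principal ideal domain. The automorphisms $\sigma\colon\zeta\mapsto\zeta^5$ and $\rho\colon\zeta\mapsto\zeta^3$ fix $K_1=\QQ(i)$ and $K_2=\QQ(\sqrt{-2})$, respectively. We identify $w=a+b\zeta+c\zeta^2+d\zeta^3$ with $(a,b,c,d)\in\ZZ^4$. Then $w\bar w=u+v\sqrt2$ and $w^*:=\sigma(w)\rho(w)=u-v\sqrt2$, where
\[u=a^2+b^2+c^2+d^2,\qquad v=a(b-d)+c(b+d).\]
If $w$ is odd, then $u$ is odd and $v$ is even, and we put
\[s_1(w)=\leg{w^*}{w}_4,\qquad s_2(w)=\leg vu,\qquad s_3(w)=s_1(w)s_2(w).\]
These vanish exactly when $w$ and $w^*$ have a common factor. For even $w$ we put $s_j(w)=0$. The factors in the quadratic and quartic reciprocity laws for $\calO$ and in their supplements depend on the odd arguments only modulo $16$.

For $j=1,2,3$ let $(\alpha_j,\beta_j)=(1,2),(1,1),(2,1)$, respectively. For odd $z$ define, with quadratic symbols,
\[\gamma_j(w,z)=\leg{w}{\sigma z}^{\alpha_j}\leg{w}{\rho z}^{\beta_j}.\]

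\begin{lemma}\label{L:mult}
For odd $w,z$ we have $s_j(wz)=\nu_j(w,z)s_j(w)s_j(z)\gamma_j(w,z)$, where $\nu_j(w,z)$ is a fourth root of unity that depends only on $w$ and $z$ modulo $16$.
\end{lemma}
\begin{proof}
The two sides vanish together, so assume that they do not. For $j=1$, use reciprocity and the relations $\tleg{z}{\sigma w}_4=\tleg{\sigma z}{w}_4$ and $\tleg{z}{\rho w}_4=\tleg{\rho z}{w}_4^{-1}$.

For $j=2$, write $z\bar z=u'+v'\sqrt2$, $U=uu'+2vv'$, $V=uv'+u'v$ and $n=u^2-2v^2$. Put $[k,l]=(-1)^{(k-1)(l-1)/4}$. It suffices to show
\begin{equation}\label{E:s2}
\leg VU=[u,u']\leg vu\leg{v'}{u'}\leg{z^*}{w}.
\end{equation}
This is clear if $v'=0$. Otherwise let $g=\gcd(u,v')$ and $(u,v',U)=g\cdot(u_1,v_1,U_1)$. Then $u_1V-vU_1=nv_1$ and $\gcd(u_1,U_1)=1$, so
\[\leg VU=\leg{u'v}{g}\leg{u_1v_1n}{U_1}.\]
Since $U_1=u_1u'+2vv_1$ with $v$ even, we have
\[\leg{u_1}{U_1}=[u_1,u_1u']\leg{2vv_1}{u_1},\quad \leg{v_1}{U_1}=\leg{v_1}{u_1u'},\quad \leg n{U_1}=\leg nU\leg{-2}g.\]
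Multiplying out gives $\tleg VU=[u,u']\tleg vu\tleg{v'}{u'}\tleg{-2}u\tleg nU$. Finally, $n\equiv1\pmod 8$ and $U\equiv uz^*\pmod w$. So $\tleg nU=\tleg Uw=\tleg un\tleg{z^*}w=\tleg{-2}u\tleg{z^*}w$, which proves \eqref{E:s2}. The case $j=3$ is the product of the other two.
\end{proof}

We fix $j$ and write $s=s_j$ and $\gamma=\gamma_j$. Put
\[B_1(w)=b+di,\qquad B_2(w)=b-d+c\sqrt{-2}.\]
Thus $B_k(w)$ is the coefficient of $\zeta$ in the $\calO_{K_k}$-basis $1,\zeta$ of $\calO$. The norms are $q_1=b^2+d^2$ and $q_2=(b-d)^2+2c^2$, and
\begin{equation}\label{E:q}
q:=q_1q_2=c^2(b+d)^2+(b-d)^2(b^2+c^2+d^2).
\end{equation}
Call $(b,c,d)\in[-H,H]^3$ \emph{good} if $q\ne0$, if $q_1$ has distinct prime factors $\ell_1,\ell_2\in[H^{0.59},H^{0.61}]$, and if $q_2$ has a prime factor $\ell_3\in[H^{0.09},H^{0.11}]$.

\begin{lemma}\label{L:lines}
Let $\delta_1=10^{-5}$. With $P$ running over the arithmetic progressions in $[-H,H]$,
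\[\sum_{(b,c,d)\ \mathrm{good}}\max_P\Big|\sum_{a\in P}s(a+b\zeta+c\zeta^2+d\zeta^3)\Big|\ll H^{4-\delta_1}.\]
\end{lemma}
\begin{proof}
Let $H$ be large, let $T=H^{1/10000}$ and choose $J$ with $T\le2^J<2T$. We first discard $O(H^{4+\epsilon}T^{-1/2})$ terms.

We may assume that the difference $m$ of $P$ is at most $T$. Only $O(H^2T^{-1/2})$ integers of size $O(H^2)$ have squarefull part exceeding $T$. So by the divisor bound we may assume that the squarefull parts of $q_1$ and $q_2$ are at most $T$. Given $b,d$ and a divisor $n>T$ of $q_1$, the condition $n\mid q_2$ then confines $c$ to $O(H^\epsilon T^{1/2})$ classes modulo $n$. Hence we may also assume $\gcd(q_1,q_2)\le T$. The squarefull part $k$ of $q$ is now at most $T^4$. Lastly we discard the terms with $2^{J-2}\mid v$. There are $O(H^4T^{-1/2})$ of them, as one sees by distinguishing whether $2^{\lfloor J/2\rfloor}$ divides $b-d$.

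What remains of $P$ splits into $O(T^5)$ classes modulo $m'=2^Jkm$. For $l=1,2$, let $Q_l$ be the product of the primes that divide $q_l$ but not $m'$. These primes divide $q$ exactly once, so by \eqref{E:q} they do not divide $b-d$. Also $\ell_1\ell_2\mid Q_1$ and $\ell_3\mid Q_2$. We claim that on each class
\begin{equation}\label{E:line}
s_j(w)=c_0\leg{v}{Q_1}^{\alpha_j}\leg v{Q_2}^{\beta_j}
\end{equation}
for a constant $c_0$ with $|c_0|\le1$. We may suppose that $w$ is odd and $j\le2$.

For $j=1$, note that $w^*\equiv(\sigma w-w)(\rho w-w)=2\sqrt2\,\zeta B_1B_2\pmod w$. By reciprocity, $s_1(w)$ is a constant times the quartic symbol of $w$ modulo the odd part of $B_1B_2$. The primes dividing $m'$ contribute a constant. A prime $\ell\mid Q_l$ contributes $\tleg{w}{\fl\calO}_4$, where $\fl$ is the prime of $K_l$ of norm $\ell$ dividing $B_l$. Modulo $\fl\calO$ we have $w\equiv a+r$ for an integer $r$ independent of $a$. If $\ell\mid a+r$, then $\fl$ divides $w$ and $w^*$, so $\ell\mid v$. Thus $v\equiv(b-d)(a+r)\pmod\ell$. The norm of $\fl\calO$ to $\ZZ[i]$ is $\fl^2$ if $l=1$ and $(\ell)$ if $l=2$. Hence $\tleg{a+r}{\fl\calO}_4=\tleg{a+r}{\ell}^l$, as required.

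For $j=2$, let $g=\gcd(b-d,c(b+d))$, so that $g^2\mid k$. Write $v=2^tgv_1$ with $v_1$ odd. On our class, $t$, $v_1\bmod 8$ and $\tleg{2^tg}{u}$ are constant. The integer $f=(b-d)/g$ is coprime to $v_1$, and \eqref{E:q} gives $f^2u\equiv q/g^2\pmod{v_1}$. So $\tleg{v_1}u$ is a constant times $\tleg{q/g^2}{|v_1|}$. A second use of reciprocity proves \eqref{E:line}.

It now suffices to bound the sum of \eqref{E:line} over one class by $O(H^{1-1/1600})$. For $j=1$ and $j=3$, one factor is just a coprimality condition. We remove it by M\"obius inversion, and Burgess's bound \cite[Chapter~12]{IK} gives $O(H^{1/2}(H^2)^{3/16+\epsilon})$.

For $j=2$ we must bound $\Sigma=\sum_y\tleg{y}{Q_1Q_2}$, taken over an interval of length $O(H)$. We use the $q$-analogue of van der Corput's method, as in \cite{GR}. List the pairwise coprime numbers $\ell_1,\ell_2,\ell_3,Q_1/(\ell_1\ell_2),Q_2/\ell_3$ as $n_0,\dots,n_4$, with $n_0$ the largest. Then $H^{0.59}\le n_0\ll H^{1.91}$, and the others are $O(H^{0.82})$. Let $K=H^{0.01}$. Suppose that $F$ and $f$ are real and bounded by $1$, that $F$ has period $n\le H/K$, and that $f$ is supported on an interval of length $O(H)$. Averaging over shifts by multiples of $n$ and applying Cauchy's inequality gives
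\[\Big|\sum_yF(y)f(y)\Big|^2\ll \frac{H^2}K+H\max_{1\le r\le K}\Big|\sum_yf(y)f(y+rn)\Big|.\]
Four applications yield, for some $1\le r_1,\dots,r_4\le K$ and some interval $I$ of length $O(H)$,
\[\Big|\frac\Sigma H\Big|^{16}\ll\frac1K+\frac1H\Big|\sum_{y\in I}\leg{\Phi(y)}{n_0}\Big|,\qquad \Phi(y)=\prod_{\omega\in\{0,1\}^4}\Big(y+\sum_{l=1}^4\omega_lr_ln_l\Big).\]
Let $\ell\mid n_0$ be a prime not dividing $r_1r_2r_3r_4$. If $\Phi$ were a square modulo $\ell$, then $\prod_l(1+\xi^{r_ln_l})$ would vanish at a primitive $\ell$-th root of unity $\xi\in\overline{\FF}_2$, and it does not. So Weil's bound applies at $\ell$. After completion, the sum over $I$ is $O((H/n_0+1)n_0^{1/2+\epsilon}K^2)=O(H^{0.98})$. Hence $\Sigma\ll H^{1-1/1600}$.
\end{proof}

\begin{proposition}\label{P:typeI}
There is a $\delta_2>0$ such that $\sum_{w\in\mathcal W}s(w)\ll Y^{4-\delta_2}$, uniformly over all intersections $\mathcal W$ of a box in $[-Y,Y]^4$ with a residue class modulo a positive integer $m$.
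\end{proposition}
\begin{proof}
Let $Y$ be large, $Z=Y^{\delta_1/20}$ and $H=YZ$. We may assume that $16\mid m$, and that $m\le Z$ since the trivial bound suffices otherwise. For each prime in $(Z,2Z]$ that is $1$ modulo $8$, choose $z\in\calO$ of that norm with coordinates $O(Z^{1/4})$. These elements form a set $\calZ$ with $\#\calZ\gg Z/\log Z$. For distinct $z,z'\in\calZ$ we have $z/z'\notin K_l$. So for $l=1,2$ the map
\begin{equation}\label{E:pair}
\calO\to\calO_{K_l}^2,\qquad w\mapsto(B_l(zw),B_l(z'w))
\end{equation}
is injective. Its matrix over $\calO_{K_l}$ has entries $O(Z^{1/4})$, and its cokernel has order $O(Z)$.

Let $\tau=(\fl_1,\fl_2,\fl_3)$ run over the triples of degree one primes of $K_1,K_1,K_2$ with norms in $(Y^{3/5},2Y^{3/5}]$, $(2Y^{3/5},4Y^{3/5}]$ and $(Y^{1/10},2Y^{1/10}]$, respectively. Let $|\tau|$ be the product of the norms and let $G=\sum_\tau|\tau|^{-1}\asymp(\log Y)^{-3}$. Put
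\[\Lambda(z,\tau)=\{w\in\calO:\fl_1\fl_2\mid B_1(zw),\ \fl_3\mid B_2(zw)\},\qquad g_z(w)=\#\{\tau:w\in\Lambda(z,\tau)\}.\]
The primes in $\tau$ are coprime to $m$ and to the cokernels of \eqref{E:pair}. Therefore $\Lambda(z,\tau)$ has index $|\tau|$, and $\Lambda(z,\tau)\cap\Lambda(z',\tau')$ has index $|\tau||\tau'|$ when $z\ne z'$. The intersection contains four independent vectors of length $O(ZY^{4/5})$. To find them, apply the adjugate of \eqref{E:pair} for $l=1$ to an orthogonal basis of $\fl_1\fl_2\oplus\fl_1'\fl_2'$, and multiply by the norms of $\fl_3$ and $\fl_3'$. Let $\mathcal V$ be the volume of the box divided by $m^4$. Counting lattice points gives, for $z\ne z'$,
\[\sum_{w\in\mathcal W}g_z(w)=G\mathcal V+O(ZY^{19/5}),\qquad\sum_{w\in\mathcal W}g_z(w)g_{z'}(w)=G^2\mathcal V+O(ZY^{19/5}).\]

Now redefine $g_z(w)$ to be $0$ at the $O(Y^2)$ points with $B_1(zw)B_2(zw)=0$. Both formulas survive. Indeed $g_z\ll Y^{13/10}$ everywhere, and the injectivity of \eqref{E:pair} gives $g_z(w)g_{z'}(w)\ll Y^{13/10}$ for $w\neq 0$. After this change $g_z=O(1)$, so
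\[\sum_{w\in\mathcal W}\Big(G-\frac1{\#\calZ}\sum_{z\in\calZ}g_z(w)\Big)^2\ll\frac{Y^4}{\#\calZ}+ZY^{19/5}.\]
By Cauchy's inequality,
\[G\Big|\sum_{w\in\mathcal W}s(w)\Big|\le\max_{z\in\calZ}\Big|\sum_{w\in\mathcal W}s(w)g_z(w)\Big|+O(Y^4Z^{-1/3}).\]

Fix $z$. The $w$ with $\gamma(w,z)=0$ contribute $O(Y^4/Z)$. Split the others into $O(Z^8)$ classes modulo $m\N(z)$. On each class, $s(w)$ is a fixed root of unity times $s(zw)$, by Lemma~\ref{L:mult}. The weight $g_z(w)$ depends only on the last three coordinates of $zw$, and it vanishes unless they form a good triple. For a given triple, the first coordinate runs over an arithmetic progression. Lemma~\ref{L:lines} therefore bounds the total by $O(Z^8H^{4-\delta_1})=O(Y^4/Z)$.
\end{proof}

\begin{proposition}\label{P:typeII}
Let $w$ and $z$ run over odd elements with coordinates $O(X_1^{1/4})$ and $O(X_2^{1/4})$, respectively, and let $|x_w|,|y_z|\le1$. Then
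\[\sum_{w,z}x_wy_zs(wz)\ll(X_1X_2)^{1+\epsilon}\min(X_1,X_2)^{-1/24}.\]
\end{proposition}
\begin{proof}
We follow \cite{FI}, and assume $X_2\le X_1$. By Lemma~\ref{L:mult}, it suffices to bound the sum $\Sigma$ with $\gamma(w,z)$ in place of $s(wz)$. H\"older's inequality and multiplicativity give
\[|\Sigma|^{12}\ll X_2^{11}\Big|\sum_{w',z}x'_{w'}y'_z\gamma(w',z)\Big|,\]
where $w'$ runs over a cube of side $O(X_1^3)$, $x'_{w'}\ll X_1^\epsilon$ and $|y'_z|\le1$. The character $\gamma(\cdot,z_1z_2)$ has period $\N(z_1z_2)\ll X_2^2$. It is non-principal if some prime divides $\N(z_1z_2)$ exactly once, which holds for all but $O(X_2^{1+\epsilon})$ pairs. In that case its sum over the cube is $O(X_2^2X_1^9)$. By Cauchy's inequality in $w'$, the square of the last double sum is
\[\ll X_1^{12+\epsilon}(X_2X_1^{12}+X_2^4X_1^9)\ll X_1^{24+\epsilon}X_2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~C]
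By Lemma~\ref{L:mult}, $s$ is invariant under the group $\mathcal U$ of fourth powers of units congruent to $1$ modulo $16$. Given a function $f$ on $\calO/16\calO$, let $c(\fn)$ be the sum of $f(w)s(w)$ over the generators $w$ of the ideal $\fn$ modulo $\mathcal U$. This is a bounded function of $\fn$.

By \cite[Proposition~5.2]{FIMR}, we have $\sum_{\N\fp\le X}c(\fp)\ll X^{1-\delta}$ for some $\delta>0$ provided that there are $\theta_1,\theta_2>0$ with
\[\sum_{\N\fn\le X,\ \fd\mid\fn}c(\fn)\ll X^{1-\theta_1},\qquad
\sum_{\substack{\N\fm\le X_1\\ \N\fn\le X_2}}x_\fm y_\fn c(\fm\fn)\ll\frac{(X_1X_2)^{1+\epsilon}}{\min(X_1,X_2)^{\theta_2}},\]
uniformly in $\fd$ and in $|x_\fm|,|y_\fn|\le1$. The second estimate follows from Proposition~\ref{P:typeII} after splitting into classes modulo $16$.

The first is a sum over the elements of norm at most $X$ in a standard fundamental domain for $\mathcal U$. This region is the dilate by $Y=X^{1/4}$ of a fixed bounded region with Lipschitz boundary. Put $\theta=\delta_2/9$. If $\N\fd>Y^\theta$, the sum is trivially $O(Y^{4-\theta})$. Otherwise cut the region into cubes of side $Y^{1-\theta}$ and into classes modulo $16\N\fd$. The boundary contributes $O(Y^{4-\theta})$, and Proposition~\ref{P:typeI} bounds the rest by $O(Y^{8\theta+4-\delta_2})=O(Y^{4-\theta})$.

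It remains to choose $f$. Let $w$ have prime norm $p$. Since $w\rho(w)=\pm C\pm2D\sqrt{-2}$, the class of $w$ modulo $16$ determines $p$ modulo $16$ and $\pm D$ modulo $4$. Modulo $w$ we have $2u\equiv w^*$ and $4g\equiv(2-\sqrt2)w^*$, where $g=u+v$. If $p\in V(3)$, then $g\equiv1\pmod 4$ and
\[\leg{2(u+2v)}g=\leg{-2u}g=\leg{-2}g\leg vu.\]
Proposition~\ref{P:LW} now shows that $\lambda_p/s_3(w)$ depends only on $w$ modulo $16$. Suppose further that $p\equiv1\pmod{16}$ and $u\equiv1\pmod4$; the latter holds for exactly half of the generators of $(w)$ modulo $\mathcal U$. Then $\kappa_p/s_1(w)$ depends only on $w$ modulo $16$, and hence so does $\lambda_p\kappa_p/s_2(w)$. Each sum in the theorem is therefore $\sum_{\N\fp\le X}c(\fp)+O(X^{1/2})$ for suitable $j$ and $f$.
\end{proof}

\section{Higher descents}

Fix $e\ge2$ and put $n=2^e$. The field $L=\QQ(E_1[n])$ is totally complex, is unramified outside $2$ and contains the $n$-th roots of unity. Choose a finite set $S$ of rational primes, containing $2$, for which $R=\calO_L[1/S]$ is a principal ideal domain. We may assume $p\notin S$. Put $F=L(\sqrt p)$ and $R'=R[\sqrt p]=\calO_F[1/S]$, and write $\N$ for the norm from $F$ to $L$.

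Our algorithm carries out Gauss's extraction of square roots of ideal classes \cite{BS} in $F/L$. In this section, \emph{bounded} means bounded in terms of $e$. Any finite table that depends only on $e$ is part of the algorithm. We use standard polynomial time algorithms for fields of bounded degree \cite{Le}. Randomness enters only in factoring polynomials over finite fields.

Generators of fractional $R$-ideals can be found in polynomial time. Indeed, given an $\calO_L$-ideal $\fb$, lattice reduction finds $b\in\fb$ such that $b\fb^{-1}$ has bounded norm, and such ideals can be tabulated. The next lemma applies the familiar lattice method for conics; compare \cite{Si}.

\begin{lemma}\label{L:conic}
Given a fractional $R'$-ideal $\fa$ and a generator $a$ of $\N\fa$, one can decide in probabilistic polynomial time whether $a=\N\beta$ for some $\beta\in F$, and find such a $\beta$ if it exists.
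\end{lemma}
\begin{proof}
We seek a non-trivial zero of the form $Q(\xi,z)=\N(\xi)/a-z^2$ on $F\oplus L$. Choose a fractional $\calO_F$-ideal $\fa_0$ with $\fa_0R'=\fa$ such that $a^{-1}\N\fa_0$ is integral and squarefree. This last ideal is supported above $S$, so its norm is bounded. The form $Q$ is integral on $\fa_0\oplus\calO_L$.

Every prime $\fp\mid p$ of $L$ ramifies in $F$. So $Q\equiv c\,l(\xi)^2-z^2\pmod\fp$, where $l$ is a linear form and $c\ne0$. If $c$ is not a square modulo $\fp$, then $Q$ is anisotropic at $\fp$ and we stop. Otherwise impose $z\equiv\sqrt c\,l(\xi)\pmod\fp$. Doing so for all $\fp$ gives a sublattice $\Lambda$ of index $p^m$, where $m=[L:\QQ]$, on which $Q/p$ is integral.

Give $\Lambda$ the Euclidean norm
\[\|(\xi,z)\|^2=\frac1p\sum_\iota\Big(\frac{|\iota_+\xi|^2+|\iota_-\xi|^2}{|\iota a|}+|\iota z|^2\Big),\]
where $\iota$ runs over the complex embeddings of $L$ and $\iota_\pm$ are its extensions to $F$. The square of this norm bounds all conjugates of $Q/p$. The discriminant of $F$ is $O(p^m)$ and $\Lambda$ has rank $3m$, so $\Lambda$ has covolume $O(p^{m/2}\cdot p^m\cdot p^{-3m/2})=O(1)$. Compute an LLL-reduced basis, using a rational approximation to the norm. The product of the lengths of its vectors is bounded.

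If one of these vectors has length less than $1$, it is a zero of $Q$. Otherwise all of them have bounded length. Three of them form an $L$-basis, and in that basis $Q/p$ has integral coefficients with bounded conjugates. There are finitely many such forms, so we finish by consulting a table.
\end{proof}

\begin{lemma}\label{L:sqrt}
Given a fractional $R'$-ideal $\fa$, one can decide in probabilistic polynomial time whether $\fa=(\gamma)\fb^2$ for some $\gamma$ and $\fb$, and find them if they exist.
\end{lemma}
\begin{proof}
If they exist, then some generator of $\N\fa$ is a norm. Test each of the boundedly many generators modulo squares of units by Lemma~\ref{L:conic}. If $\N\beta$ generates $\N\fa$, then $\fc=\beta^{-1}\fa$ has trivial norm. So $\fc=\fb/\bar\fb$ with $\fb=\fc\cap R'$, and $\fa=(\beta/b)\fb^2$ for any generator $b$ of $\N\fb$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
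Let $A_j\subset F^\times/F^{\times2^j}$ consist of the classes of those $\alpha$ with $\alpha R'=\fa^{2^j}$ for some $\fa$. We compute for each $j\le e$ a list of bounded length that represents all of $A_j$.

Start with $j=1$. For each $u\in R^\times/R^{\times2}$ that is a norm, find $\beta$ with $\N\beta=u$. As in the proof of Lemma~\ref{L:sqrt}, we obtain $b\in L^\times$ with $b\beta\in A_1$. Any element of $A_1$, divided by a suitable one of these, has square norm. By Hilbert's Theorem~90 the quotient is represented by an element of $L^\times$. Modulo squares, that element lies in the group generated by $R^\times$ and generators of the primes above $p$. This determines $A_1$.

The class of $\alpha$ in $A_j$ lifts to $A_{j+1}$ if and only if $\fa$ has the form $(\gamma)\fb^2$. Its lifts are then the classes of $\alpha(\theta/\gamma)^{2^j}$ with $\theta\in A_1$. So Lemma~\ref{L:sqrt} takes us from $A_j$ to $A_{j+1}$.

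By Kummer theory, $\Omega=F(A_e^{1/n})$ is the maximal abelian extension of $F$ of exponent $n$ that is unramified outside $S$. It is Galois over $\QQ$ and has bounded degree. So we can compute $\Omega$, its Galois group $\Gamma$ and $H^1(\Gamma,E_p[n])$ in polynomial time. Over $F$ the curve $E_p$ is isomorphic to $E_1$, so it has rational $n$-torsion and good reduction outside $2$. Hence $\Sel_n(E_p)$ is the subgroup of $H^1(\Gamma,E_p[n])$ cut out by the local conditions at $S\cup\{p,\infty\}$.

For $\ell\in S\cup\{\infty\}$, the curve $E_p/\QQ_\ell$ depends only on the square class of $p$, and $\Omega$ embeds in a finite Galois extension of $\QQ_\ell$ that is independent of $p$. We find an embedding by $\ell$-adic or complex root finding and read the local condition from a table. At $p$, inertia acts on the $2$-adic Tate module of $E_p$ through $-1$, so $E_p(\QQ_p)/n$ is generated by $E_p[2]$. The local condition is thus that a class agrees, on a decomposition group at $p$, with the Kummer class of one of the four $2$-torsion points. This is a bounded computation once the decomposition group has been found.

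We have computed $\Sel_n(E_p)$. The prime $p$ lies in $W(e)$ if and only if multiplication by $n/2$ maps this group onto $\Sel_2(E_p)$.
\end{proof}

\section{Limits of the methods}

One expects $V(e)$ to have density $2^{-e}$ for all $e\geq 1$, as conjectured by Cohn and Lagarias \cite{CL}, and $W(e)$ to have density $2^{-e-1}$. The latter would imply that almost no prime $p\equiv1\pmod8$ is congruent. We have not proved these densities for $V(5)$ or $W(4)$. Nor can we say which alternative in Corollary~\ref{C:dichotomy} holds, so neither set is shown here to be infinite on its own.

The following explanation is informal. Theorem~C is accessible because $\lambda_p$ and $\kappa_p$ are residue symbols in a prime element of a fixed field. The conditions for $V(5)$ and $W(4)$ involve, in addition, a point on a conic that depends on $p$. Theorem~B shows that this dependence cancels when the two conditions are compared. To treat either set alone by Vinogradov's method, one would need analogues of Propositions~\ref{P:typeI} and~\ref{P:typeII} for a symbol that involves such a point.

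\end{document}
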